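\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Ys}{\mathcal Y_{\rm sing}}
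\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}

\title{On the moving slope of $\mathcal A_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moving slope of $\cA_g$ is the infimum of the slopes of linear systems of Siegel modular forms without fixed components.
We prove that the moving slope of $\cA_5$ is $116/15$.
The lower bound comes from pencils of five-nodal quartic double solids, and the upper bound from a cusp form of weight $116$ which extends the fifteenth power of their discriminant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Ab_g$ be the perfect cone compactification of the moduli space of principally polarized abelian varieties, with Hodge class $\lambda$ and boundary class $\delta$. A Siegel modular form of weight $k$ and vanishing order $b$ at the boundary cuts out a divisor of class $k\lambda-b\delta$, whose \emph{slope} is $k/b$. Call a class \emph{moving} if some multiple has a nonempty linear system without fixed components, and put
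\[
s_{\rm Mov}(\cA_g):=\inf\{\,k/b \mid k\lambda-b\delta \text{ is moving},\ b>0\,\}.
\]
This number determines the closure of the moving cone. It equals $12$, $28/3$ and $17/2$ for $g=2,3,4$; see \cite{GIMS}.

In genus five, Farkas, Grushevsky, Salvati Manni and Verra \cite{FGSV} showed that the least slope of an effective divisor is $54/7$. Grushevsky, Ibukiyama, Mondello and Salvati Manni \cite{GIMS} then constructed a nonlinear differential operator which produces forms of minimal moving slope for $g\le 4$, and a form of slope $271/35$ for $g=5$. This left the value of $s_{\rm Mov}(\cA_5)$ open between $54/7$ and $271/35$. For slopes in genus six, see \cite{DSS,Wang}.

\subsection{The moving slope}

Neither end of this interval is the answer.

\begin{theorem}[=Theorem \ref{thm:main}]
The moving slope of $\cA_5$ is $116/15$, and the class $116\lambda-15\delta$ is moving.
\end{theorem}

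The problem is governed by the component $N$ of the Andreotti--Mayer divisor usually written $N_0'$. It is cut out by a form $I$ of weight $108$ and order $14$. We have to find the least slope of a form which does not vanish on $N$.

\subsection{Quartic double solids}

The quartic surfaces singular at five general points of $\PP^3$ form a linear system $\PP\simeq\PP^{14}$. The intermediate Jacobians of the corresponding double solids sweep out $N$ \cite{SV,Donagi}. We show that $\lambda$ and $\delta$ have degrees $15/2$ and $58$ on a general line of $\PP$. This gives the lower bound.

\begin{theorem}[=Corollary \ref{cor:lower}]
A Siegel modular form of degree five, weight $k$ and order $b$ vanishes along $N$ with multiplicity at least $(116b-15k)/4$.
\end{theorem}

\subsection{A cusp form of weight 116}

The upper bound is attained by a single modular form.

\begin{theorem}[=Theorem \ref{thm:form}]\label{intro:form}
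Up to a scalar, there is exactly one Siegel cusp form $\Psi$ of degree five, weight $116$ and order $15$. It does not vanish on $N$. Its pullback to $\PP$ is the fifteenth power of the discriminant.
\end{theorem}

\subsection{Novelties and challenges}

Bounding slopes with covering curves goes back to Harris and Morrison \cite{HM}, and \cite{FGSV} applies this method to $\cA_5$ through the Prym map. We rely on the description in \cite{Donagi,FGSV} of the Prym map over $N$. Lifting adjoint sections from a divisor by Kawamata--Viehweg vanishing is also standard. The main work is to produce a section which can be lifted.

\begin{enumerate}
\item There is an evident candidate on $\PP$, but it has to descend to $N$. We check that $N$ is birational to the quotient of $\PP$ by the automorphism group $\mathfrak S_6$ of the Segre cubic, and that the candidate is invariant.
\item Some divisors of $N$ are not visible on $\PP$, and the section might have poles there. We rule this out with a second description of $N$, by Prym varieties of curves on singular quintic del Pezzo surfaces. In that description a section of the same line bundle is given by the Hessian at the singular point.
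\end{enumerate}

The construction of $\Psi$ is cohomological. We do not know its Fourier expansion, or a geometric description of its zero divisor.

\subsection{Why weight 116?}

The canonical class of $\Ab_5$ is $K=6\lambda-\delta$, so
\[
116\lambda-15\delta=K+N+2\lambda .
\]
A section of this class is a $\lambda^2$-valued top form with a simple pole along $N$, and its residue is a $\lambda^2$-valued top form on $N$. On $\PP$ we have $\omega_\PP=\OO(-15)$ and $\lambda^2=\OO(15)$, so there is just one possible residue up to scale. By comparison, the class $542\lambda-70\delta$ of the form in \cite{GIMS} has degree $5$ on a line of $\PP$.

\subsection{Background and conventions}

We work over $\CC$, and divisor classes are taken on moduli stacks. Modular forms are nonzero and of level one. The \emph{order} of a form of degree five is its order of vanishing in $q=e^{2\pi i\tau_{55}}$.

Write $\cA'\subseteq\Ab_5$ for Mumford's partial compactification \cite{Mumford}, which parameterizes semiabelian varieties of torus rank at most one. It is a smooth stack. Its Hodge bundle $\EE$ satisfies
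\[
\det\EE=\lambda,\qquad \Omega^1_{\cA'}(\log\delta)=\Sym^2\EE .
\]
The complement $\beta=\Ab_5\setminus\cA'$ is irreducible of dimension $13$. See \cite{SB} for the perfect cone compactification. Del Pezzo surfaces are anticanonically embedded and may have rational double points.

\subsection{Glossary of notation}\,

\begin{center}
\begin{tabular}{lll}
\textbf{Notation} & \textbf{Meaning} & \textbf{Where introduced}\\ \hline
$N$, $I$ & The divisor $N_0'$ and its equation & Theorem \ref{thm:AM}\\
$P$, $Q$ & The Prym map and its ramification divisor & \S\ref{ss:prym}\\
$\Gamma$, $U$ & The Gieseker--Petri divisor, and a component above it & \S\ref{ss:prym}\\
$\cN$, $\cL$ & The conormal line of $N$, and $\cN^{-1}\otimes\lambda^8(-\delta)$ & Definition \ref{def:orders}\\
$\PP$, $\Delta$ & The five-nodal quartics and their discriminant & \S\ref{ss:segre}\\
$s$ & The section of $\cL$ to be lifted & Corollary \ref{cor:s}\\
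$\cY$, $\Ys$ & Stacks of curves on quintic del Pezzo surfaces & \S\ref{ss:pairs}\\
$h$ & The Hessian functional & Definition \ref{def:hessian}\\ \hline
\end{tabular}
\end{center}

\section{The Andreotti--Mayer divisor and the Prym map}

\subsection{The Andreotti--Mayer divisor}

\begin{theorem}[\cite{Mumford,Debarre}]\label{thm:AM}
The locus in $\cA_5$ where the theta divisor is singular has two irreducible components: the theta-null divisor and a divisor $N$. The reduced divisor $N$ is cut out by a modular form $I$ of weight $108$ and order $14$.
\end{theorem}

We write $N'$ for the closure of $N$ in $\cA'$.

\subsection{The Prym map in genus six}\label{ss:prym}

Let $\cR_6$ be the moduli space of pairs $(C,\eta)$, where $C$ has genus six and $\eta$ is a nontrivial line bundle of order two. Let $\pi\colon\cR_6\to\cM_6$ be the projection and $P\colon\cR_6\to\cA_5$ the Prym map. The codifferential of $P$ is the multiplication map
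\[
\mu\colon\Sym^2H^0(C,\omega_C\otimes\eta)\longrightarrow H^0(C,\omega_C^2).
\]
Its degeneracy locus is the ramification divisor $Q\subseteq\cR_6$. Let $\Gamma\subseteq\Mb_6$ be the Gieseker--Petri divisor. It is irreducible, and its general point is a curve with a pencil of degree four whose Petri map is not injective. We write $\lambda_C$ for the Hodge class of $\Mb_6$.

The space of admissible double covers has three boundary divisors $\delta_0'$, $\delta_0''$, $\delta_0^{\rm ram}$ over $\delta_0$, and $\pi^*\delta_0=\delta_0'+\delta_0''+2\delta_0^{\rm ram}$. The divisor $\delta_0''$ consists of Wirtinger covers. Let $\cR^\circ$ be the open substack where $C$ is irreducible with at most one node and the cover is not a Wirtinger cover.

\begin{theorem}\label{thm:prym}\,
\begin{enumerate}
\item\label{it:Q} The divisor $Q$ is irreducible, and $P$ maps it dominantly to $N$ with degree six \cite{DS,Donagi,FGSV}.
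\item\label{it:U} There is a component $U$ of $\pi^{-1}(\Gamma)$ which dominates $N$, and $P$ is \'etale at its generic point \cite{FGSV}.
\item\label{it:pull} The Prym map extends to $P\colon\cR^\circ\to\cA'$. The bundle $P^*\EE$ is that of anti-invariant differentials, $P^*\lambda=\lambda_C-\frac14\delta_0^{\rm ram}$, and $P^*\delta=\delta_0'$ \cite{GS,FGSV}.
\item\label{it:EH} The class of $\Gamma$ is $94\lambda_C-12\delta_0-50\delta_1-78\delta_2-88\delta_3$ \cite{EH}.
\end{enumerate}
\end{theorem}

Part \eqref{it:pull} gives the following identity of rational classes on $\cR^\circ$:
\begin{equation}\label{eqn:eight}
P^*(8\lambda-\delta)=\pi^*(8\lambda_C-\delta_0).
\end{equation}

\begin{theorem}[\cite{AH,Mukai,Muller}]\label{thm:delpezzo}
Let $C$ be a smooth curve of genus six which is not hyperelliptic, trigonal, bielliptic or a plane quintic. Its canonical model is a quadric section of a unique quintic del Pezzo surface. That surface is singular if and only if $C\in\Gamma$.
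\end{theorem}

\subsection{Orders along divisors}

Since $N'$ may fail to be normal, we measure poles with valuations.

\begin{definition}\label{def:orders}
A valuation $v$ of a finite extension of $\CC(N)$ is \emph{relevant} if it restricts to a positive multiple of the order along a prime divisor of the normalization of $N'$. After a further finite extension, its valuation ring $R$ has a map $\Spec R\to\cA'$. Let $\cN_R\subseteq\Sym^2\EE_R$ be the saturation of the conormal line of $N$, and put
\[
\cL_R:=\cN_R^{-1}\otimes\lambda^8(-\delta).
\]
The generic fiber is defined over $\CC(N)$, because the generic stabilizer $\pm1$ acts trivially on it. We call it $\cL$. For a nonzero rational section $t$ of $\cL^m$, let $v(t)\in\QQ$ be its valuation with respect to the lattice $\cL_R^m$.
\end{definition}

Saturation commutes with extension of discrete valuation rings, so $v(t)$ does not depend on the auxiliary extension. Since $\det\Sym^2\EE=\lambda^6$, we have
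\begin{equation}\label{eqn:adjunction}
\cL_R=\det(\Sym^2\EE_R/\cN_R)\otimes\lambda^2(-\delta).
\end{equation}
At the generic point, $\Sym^2\EE/\cN$ is the cotangent space of $N$. Thus a section of $\cL$ is a rational $\lambda^2$-valued top form on $N$.

\begin{lemma}\label{lem:regular}
Let $Z$ be a smooth variety with a morphism to $\cA'$ which is generically finite and dominant onto $N'$. Let $W\subseteq Z$ be a prime divisor whose valuation $v$ is relevant. If $t\in\cL$ has $v(t)\ge0$, then $t$ is regular along $W$ as a section of $\omega_Z\otimes\lambda^2$.
\end{lemma}

\begin{proof}
Work at the generic point of $W$. If $W$ does not map to the boundary, pulling back differentials gives a regular map $\Sym^2\EE/\cN\to\Omega^1_Z$. Take determinants and use \eqref{eqn:adjunction}. If $W$ maps to the boundary, the map lands in $\Omega^1_Z(\log W)$. Its determinant has at most a simple pole along $W$, which is cancelled by the twist by $-\delta$.
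\end{proof}

\section{Quartic double solids with five nodes}

\subsection{Quadric sections of the Segre cubic}\label{ss:segre}

\begin{situation}
Let $Y$ be the blowup of $\PP^3$ at five points $p_0,\dots,p_4$ in linearly general position, with exceptional divisors $E_i$. Let $H$ be the class of quadrics through the five points and $V=H^0(Y,H)$. Then $K_Y=-2H$ and $H^3=3$. Fix a generator $\Omega$ of $H^0(Y,K_Y+2H)$.

It is classical that $|H|$ maps $Y$ onto the Segre cubic in $\PP^4$. This map is a small resolution, contracting the ten lines $p_ip_j$ to the ten nodes. Moreover $H^0(Y,2H)=\Sym^2V$. Let $\PP\simeq\PP^{14}$ be the space of lines in $\Sym^2V$. The automorphism group $\mathfrak S_6$ of the cubic acts faithfully on $\PP$.

For $F\in\Sym^2V$, let $B_F\subseteq Y$ be its zero divisor and $X_F\to Y$ the double cover $w^2=F$.
\end{situation}

\begin{lemma}\label{lem:disc}
Outside a closed subset of codimension two in $\PP$, the singular surfaces $B_F$ form an irreducible hypersurface $\Delta$ of degree $58$, and each of them has a single ordinary double point.
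\end{lemma}

\begin{proof}
At a point of one of the ten lines, the map $Y\to\PP^4$ has rank two. Being singular there imposes three conditions on $F$. So the surfaces which are singular somewhere on these lines have codimension at least two. The other singular surfaces lie in the dual variety of the Segre cubic under the second Veronese embedding. This is irreducible. If it is a hypersurface, its general member has one ordinary double point by reflexivity.

A general pencil is therefore a Lefschetz pencil of K3 surfaces with some number $d\ge0$ of singular fibers. Its base curve has canonical class $2H$ of degree $24$. The topological Euler characteristic of $Y$ is $14$, so that of the total space is
\[
14-24=2\cdot24-d .
\]
Hence $d=58$.
\end{proof}

\subsection{The period map}

When $B_F$ is smooth, the intermediate Jacobian of $X_F$ is a principally polarized abelian fivefold \cite{Clemens}. This defines a period map $J\colon\PP\dashrightarrow\cA_5$. The next statement is implicit in \cite{Donagi}; we deduce it from Theorem \ref{thm:prym}.

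\begin{proposition}\label{prop:birational}
The period map induces a birational map $\PP/\mathfrak S_6\dashrightarrow N$.
\end{proposition}

\begin{proof}
Let $F$ be general and $g\in\mathfrak S_6$. Then $X_F$ and $X_{gF}$ are small resolutions of the same nodal double cover of the Segre cubic. They have a common blowup along rational curves, so $J$ is $\mathfrak S_6$-invariant. It remains to show that $J$ dominates $N$ with degree at most $720$.

Take $p_0=(1:0:0:0)$ and write the quartic as $F=f_2x_0^2+2f_3x_0+f_4$. Projection from $p_0$ gives a conic bundle whose discriminant is the plane sextic $f_3^2-f_2f_4$. This sextic has four nodes, at the images of $p_1,\dots,p_4$. Let $C$ be its normalization and $L$ the class of a line. The conic $f_2$ cuts out a divisor $2D$ on $C$, with $D$ of degree six. By \cite{Beauville,Clemens}, $J(F)$ is the Prym variety of $(C,\eta)$ for $\eta=D-L$.

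We claim that $h^0(C,D)=1$. By Riemann--Roch, we must show that no cubic passes through $D$ and the four nodes. A cubic through $D$ has the form $af_3+\ell f_2$, with $a$ constant and $\ell$ linear. At $p_1,\dots,p_4$ we have $x_0=-f_3/f_2$. If the cubic passed through the nodes, these four points would lie on the plane $ax_0=\ell$, which is false.

Hence $(C,\eta,L)$ determines the sextic and the conic. These determine the quartic up to projective equivalence fixing $p_0$, and so they determine $F\in\PP$ up to the $24$ permutations of $p_1,\dots,p_4$. The curve $C$ lies on the smooth quintic del Pezzo surface and has five nets of degree six. So $\PP\dashrightarrow\cR_6$ has degree at most $120$ onto its image, which is a divisor.

We may view $C\subseteq B_F$ as the ramification curve of the projection. Then $E_0|_C=D$ and
\[
H|_C=2L+D-\sum_{i=1}^4E_i|_C=K_C+\eta .
\]
The curve $C$ has degree $10$ in $\PP^4$ and lies on the irreducible sextic surface $B_F$, so it lies in no hyperplane. It is thus Prym-canonically embedded, and it lies on the quadric $F$. The image of $\PP$ is therefore dense in $Q$. By Theorem \ref{thm:prym}\eqref{it:Q}, $J$ dominates $N$ with degree at most $6\cdot120$.
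\end{proof}

\subsection{The Hodge bundle}

The threefolds $X_F$ form a family over the affine cone of $\PP$, and locally over $\PP$. The ambiguity is the sign of $w$, which acts on $\EE$ by $-1$. So $\Sym^2\EE$ and $\lambda^2$ are defined on $\PP$ itself.

\begin{proposition}\label{prop:hodge}
Outside a closed subset of codimension two, $J$ extends to an immersion of $\PP$ into $\cA'$, and
\[
\Sym^2\EE=\Sym^2V\otimes\OO(3),\qquad \lambda^2=\OO(15),\qquad J^*\delta=\Delta,\qquad \cN=\OO(2).
\]
\end{proposition}

\begin{proof}
For $x\in V$ and $B_F$ smooth, let $e_x$ be the class of $x\Omega/w^3$ in the anti-invariant part of $H^3(X_F\setminus B_F)$. That part is $H^3(X_F)$, and $e_x$ lies in $H^{2,1}(X_F)=\EE_F$; compare \cite{Clemens}. Up to a constant, $x\mapsto e_x$ is the connecting map of
\[
0\to\Omega^2_Y(\log B_F)(-H)\to\Omega^2_Y(H)\to\OO_{B_F}(H)\to0 .
\]
We have $\Omega^2_Y(H)=T_Y(-H)$, and $Y$ has no vector fields. So the connecting map is injective, and it is bijective for dimension reasons. The class $e_x$ is homogeneous of degree $-3/2$ in $F$. We obtain $\Sym^2\EE=\Sym^2V\otimes\OO(3)$ and $\lambda^2=\OO(15)$ away from $\Delta$.

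\emph{The kernel of the codifferential.} The derivative of $J$ is given by
\[
c(x_1,x_2,x_3,x_4)=\langle e_{x_1},\nabla_{x_3x_4}e_{x_2}\rangle,\qquad
\nabla_{x_3x_4}e_{x_2}=-\tfrac32\,[x_2x_3x_4\Omega/w^5].
\]
The second formula shows that $c$ is symmetric in its last three arguments. It is symmetric in the first two because $H^{2,1}$ is isotropic. So $c$ is a symmetric bilinear form on $\Sym^2V$. Since $\nabla_Fe_x=-\frac32e_x$, the element $F$ lies in its kernel. Thus the codifferential kills the tautological subbundle $\OO(2)\subseteq\Sym^2V\otimes\OO(3)$.

\emph{Extension across $\Delta$.} Near the node of a general singular member, choose coordinates with $F=y_1^2+y_2^2+y_3^2+t$, where $t$ is an equation of $\Delta$. The monodromy is a transvection, so $J$ extends to $\cA'$. Write $x\Omega=a\,dy$. Then
\[
a\,dy/w^3=-2\,\partial_t(a\,dy/w)+2(\partial_ta)\,dy/w .
\]
The local periods of a holomorphic three-form on the smoothing of a node have the form $u_1+u_2\,t\log t$ with $u_i$ holomorphic. So the periods of $e_x$ grow at most logarithmically, and $e_x$ extends to a section of $\EE$. Outside codimension two we now have a map
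\begin{equation}\label{eqn:codiff}
\bigl(\Sym^2V\otimes\OO(3)\bigr)/\OO(2)\longrightarrow\Omega^1_\PP(\log\Delta).
\end{equation}
It is generically an isomorphism by Proposition \ref{prop:birational}. The two sides have degrees $45-2$ and $58-15$. These agree, so \eqref{eqn:codiff} is an isomorphism in codimension one.

If the $e_x$ did not span $\EE$ along $\Delta$, then \eqref{eqn:codiff} would have rank at most $10$ there. So they do span, and the formulas for $\Sym^2\EE$, $\lambda^2$ and $\cN$ follow.

\emph{The boundary.} Since \eqref{eqn:codiff} is onto, some form pulls back with a pole along $\Delta$. So $J^*\delta=n\Delta$ with $n\ge1$. As $I$ vanishes simply on $N$, its derivative is a nonzero section of $\cN\otimes\lambda^{108}(-14\delta)$. This bundle has degree $2+810-812n$, so $n=1$. The surjectivity of \eqref{eqn:codiff} now shows that $J$ is an immersion, along $\Delta$ as well as off it.
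\end{proof}

\begin{corollary}\label{cor:lower}
A modular form $G$ of degree five, weight $k$ and order $b$ vanishes along $N$ with multiplicity $r\ge(116b-15k)/4$.
\end{corollary}

\begin{proof}
The form $G/I^r$ pulls back to a nonzero section of a line bundle on $\PP$ of degree
\[
\tfrac{15}2(k-108r)-58(b-14r)=\tfrac{15}2k-58b+2r .
\]
This degree must be nonnegative.
\end{proof}

\begin{corollary}\label{cor:s}
Every prime divisor of $\PP$ defines a relevant valuation. There is a nonzero $s\in\cL$, defined over $\CC(N)$, with $v(s)=0$ for all of these valuations.
\end{corollary}

\begin{proof}
The first claim holds because $J$ is an immersion in codimension one. On $\PP$ the bundle $\cN^{-1}\otimes\lambda^8(-\delta)$ has degree $-2+60-58=0$. Let $s$ be a generator. By Proposition \ref{prop:birational}, it suffices to show that $s$ is $\mathfrak S_6$-invariant.

The group acts on $s$ by a character, so it is enough to test one odd element. As a section of $\omega_\PP\otimes\lambda^2$,
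\[
s=\iota({\rm vol})\otimes(e_{x_1}\wedge\dots\wedge e_{x_5})^{2}.
\]
Here the $x_i$ are a basis of $V$, and $\iota({\rm vol})$ is the contraction of the volume form of $\Sym^2V$ with the Euler field. Let $g$ be a linear involution of $\CC^4$ which exchanges two of the points $p_i$ and fixes the others. It defines an odd element of $\mathfrak S_6$. It multiplies ${\rm vol}$ by $(\det g|_V)^6=1$ and the wedge product by a sign. So it fixes $s$.
\end{proof}

\section{Curves on singular quintic del Pezzo surfaces}

In this section we show that $v(s)\ge0$ for every relevant valuation $v$.

\subsection{The stack of pairs}\label{ss:pairs}

Let $\cD$ be the stack of quintic del Pezzo surfaces. It is smooth of dimension zero, and it deforms the singularities of each surface versally \cite[Proposition 3.1]{HP}. The singular surfaces form an irreducible divisor, whose general point is the surface with a single node. The other singular surfaces form a locus of codimension two.

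Let $\cY$ be the stack of pairs $(S,C)$, where $S\in\cD$ and $C\in|-2K_S|$ is an integral curve with at most nodes. It is open in a $\PP^{15}$-bundle over $\cD$. Let $M$ be the hyperplane bundle, so that the universal curve is cut out by a section $\varphi$ of $\omega_S^{-2}\otimes M$. Let $\Ys\subseteq\cY$ be the divisor where $S$ is singular.

\begin{lemma}\label{lem:pairs}
The map $\cY\to\Mb_6$ is \'etale, and the preimage of $\Gamma$ is $\Ys$. In ${\rm Pic}(\cY)_\QQ$ we have $8\lambda_C-\delta_0=M$.
\end{lemma}

\begin{proof}
Both stacks are smooth of dimension $15$, so we check that the map is unramified. Restriction identifies $H^0(S,\omega_S^{-1})$ with $H^0(C,\omega_C)$. A first-order deformation of the pair which is trivial on $C$ therefore comes from a deformation of $S\subseteq\PP^5$ that still contains $C$. This is a section of $N_{S/\PP^5}(-2)$.

The ideal of $S$ is generated by the five quadratic Pfaffians of a skew $5\times5$ matrix of linear forms, whose columns are the minimal syzygies. A section of $N_{S/\PP^5}(-2)$ sends the five quadrics to constants which satisfy these syzygies. It thus gives a constant linear relation among the rows, and hence among the columns. By minimality the section is zero.

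Since the map is \'etale, the preimage of $\Gamma$ is a divisor, and we may compare it with $\Ys$ at generic points. There Theorem \ref{thm:delpezzo} applies.

Let $p$ be the universal surface, $k=c_1(\omega_p)$, and $c_2$ the second Chern class of the relative tangent complex. Grothendieck--Riemann--Roch for $Rp_*\OO=\OO$ gives $p_*(kc_2)=0$. For $\omega_p^{-1}$ it then gives $c_1(p_*\omega_p^{-1})=-\frac12p_*k^3$. The universal curve has class $M-2k$ and relative canonical class $M-k$. Hence
\[
\lambda_C=-\tfrac12p_*k^3+6M,\qquad
\kappa_1=p_*\bigl((M-k)^2(M-2k)\bigr)=-2p_*k^3+25M .
\]
Mumford's relation $\kappa_1=12\lambda_C-\delta_0$ gives $8\lambda_C-\delta_0=\kappa_1-4\lambda_C=M$.
\end{proof}

\subsection{Centers of relevant valuations}

By Theorem \ref{thm:prym}\eqref{it:U}, the field $\CC(U)$ is a finite extension of both $\CC(N)$ and $\CC(\Gamma)$.

\begin{lemma}\label{lem:centers}
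Let $v$ be a relevant valuation of $\CC(U)$, and let $\widetilde C\to C$ be the limiting admissible cover. The center of $v$ in $\Mb_6$ has dimension $13$, the cover lies in $\cR^\circ$, and $C$ lies in the image of $\cY$.
\end{lemma}

\begin{proof}
Let $A$ be the generalized Prym variety of the cover. It is the semiabelian variety at the generic point of a divisor of $N'$. So it has torus rank at most one and depends on $13$ moduli. The center of $v$ is a proper subvariety of $\Gamma$, so it has dimension exactly $13$. In particular $C$ has at most two nodes.

\emph{The curve is irreducible.} The abelian part of $A$ has either dimension five and $13$ moduli, or dimension four and at least $9$ moduli. Nonsimple abelian varieties of these dimensions have at most $11$ and $7$ moduli. So the abelian part is simple.

For each component $C_i$ of the normalization of $C$, let $P_i$ be the anti-invariant part of the Jacobian of the induced cover of $C_i$. The abelian part of $A$ is isogenous to $\prod P_i$, so exactly one $P_i$ is nonzero. Up to isogeny, the extension class of $A$ is given by divisors supported over the nodes. Hence the isogeny class of $A$ depends only on finite data and on this $C_i$, marked at the preimages of the nodes. This marked curve must have at least $13$ moduli.

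Suppose $C$ is reducible. A component of genus at most four has at most three markings, and so at most $12$ moduli. Thus $C$ is a general pointed curve of genus five with an elliptic tail. Varying the tail in a pencil of cubics gives a curve with $(\lambda_C,\delta_0,\delta_1)=(1,12,-1)$. Its intersection number with $\Gamma$ is $94-144+50=0$. It meets $\Gamma$, so it lies in $\Gamma$. Then $\Gamma$ contains the whole divisor of elliptic tails, which is absurd.

\emph{The curve has at most one node.} Otherwise $C$ is a general irreducible curve with two nodes. The smooth quintic del Pezzo surface carries two-nodal members of $|-2K|$, coming from six-nodal plane sextics. By Lemma \ref{lem:pairs} these do not lie in $\Gamma$, a contradiction.

\emph{Smooth curves.} Hyperelliptic curves, bielliptic curves and plane quintics have $11$, $10$ and $12$ moduli. If $C$ is trigonal, then $A$ is a Jacobian \cite{Recillas} and has at most $12$ moduli. So Theorem \ref{thm:delpezzo} applies to $C$.

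\emph{Curves with one node.} The Prym variety of a Wirtinger cover is also a Jacobian, so our cover lies in $\cR^\circ$. Let $(C',p,q)$ be the pointed normalization of $C$. The genus five curve $C'$ has at least $11$ moduli, so it is neither hyperelliptic nor bielliptic.

Suppose $C'$ is not trigonal. Its canonical model is an intersection of three quadrics, and those containing the line $pq$ form a pencil. The base locus $S'$ of this pencil contains $C'$ as a smooth ample Cartier divisor, so it is a normal quartic surface. It is not a cone over an elliptic curve, because $C'$ is not bielliptic. Hence it is a del Pezzo surface \cite{HW}. On its minimal resolution the line becomes a $(-1)$-curve meeting $C'$ in $p+q$. Contract this curve and pass to the anticanonical model. The result is a quintic del Pezzo surface $S$ with $C\in|-2K_S|$.

Suppose $C'$ is trigonal. Then $C$ is a general point of the irreducible $13$-dimensional locus of one-nodal curves with trigonal normalization. Let $S$ be the one-nodal surface. Its resolution is the blowup of the plane at four points, exactly three of which are collinear. A general member of $|-2K_S|$ through the node is a one-nodal curve, and the lines through the fourth point cut a pencil of degree three on its normalization. These pairs have codimension two in $\cY$. By Lemma \ref{lem:pairs}, they fill a dense subset of the locus in question.
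\end{proof}

\subsection{The Hessian functional}

\begin{definition}\label{def:hessian}
Let $x$ be a singular point of $S$, for $(S,C)\in\Ys$. Near $x$, write the universal surface as a hypersurface $f(y_1,y_2,y_3)=0$ with coefficients depending on $\cY$. Let $\nu=(d_\cY f)(x)\in\Omega^1_\cY$ be the derivative of $f$ in the parameters. Let $\rho={\rm Res}(dy/f)$ be the local generator of $\omega_S$. At the generic point of $\Ys$, the covector $\nu$ spans the conormal line. Define a linear map $h$ from this line to $M$ by
\[
h(\nu)=\det\Bigl(\frac{\partial^2f}{\partial y_i\partial y_j}(x)\Bigr)\cdot\langle\varphi(x),\rho^2\rangle .
\]
\end{definition}

Multiplying $f$ by a unit $u$ multiplies $\nu$, the determinant and $\rho^2$ by $u$, $u^3$ and $u^{-2}$. A change of coordinates leaves $\nu$ alone and changes the two factors by inverse squares of its Jacobian. So $h$ is well defined. It is nonzero, since generically $x$ is a node which does not lie on $C$.

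\begin{lemma}\label{lem:hessian}
Let $R$ be a discrete valuation ring with a dominant map $\Spec R\to\Ys$. Suppose the closed point maps to the generic point of a $13$-dimensional subvariety, at which $C$ has at most one node. Then $h$ sends every conormal vector in $\Omega^1_\cY(\log\delta_0)_R$ into $M_R$.
\end{lemma}

\begin{proof}
The node of the generic surface extends to a section $x$ over $R$. By its formula, $h(\nu)$ lies in $M_R$. By versality, $\nu$ does not vanish at the closed point $(S,C)$.

Suppose first that $x\notin C$ at the closed point. We claim that $\nu$ does not vanish there as a section of $\Omega^1_\cY(\log\delta_0)$ either, which suffices. This is clear if $C$ is smooth. If $C$ has a node, varying $\varphi$ on the fixed surface $S$ gives a tangent vector which is transverse to $\delta_0$ and killed by $\nu$. So $\nu$ is nonzero on the tangent space of $\delta_0$, as claimed.

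Suppose now that $x\in C$. If $S$ lay in the codimension two locus of $\cD$, then $C$ would be a general member of $|-2K_S|$ for dimension reasons, and it would miss $x$. So $S$ has a single node and $C$ is a general curve through it. Take $\varphi$ as a local coordinate $z$. By the Morse lemma with parameters, the family is
\[
y_1y_2=(z-c)^2-t,\qquad C=\{z=0\}.
\]
Here $t$ and $c$ are part of a coordinate system on $\cY$. The divisor $\Ys$ is $t=0$, the divisor $\delta_0$ is $n:=c^2-t=0$, and $x=(0,0,c)$. Along $t=0$,
\[
\nu=dt=2c\,dc-dn=c\Bigl(2\,dc-c\,\frac{dn}{n}\Bigr).
\]
So the saturated conormal line is generated by $\nu/c$. As $\varphi(x)=c$, the element $h(\nu/c)$ lies in $M_R$.
\end{proof}

\subsection{Absence of poles}

\begin{theorem}\label{thm:nopoles}
The section $s$ of Corollary \ref{cor:s} satisfies $v(s)\ge0$ for every relevant valuation $v$.
\end{theorem}

\begin{proof}
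By \eqref{eqn:eight} and Lemma \ref{lem:pairs}, there is an $m>0$ and an isomorphism
\[
M^m\simeq P^*\bigl(\lambda^8(-\delta)\bigr)^m
\]
on $\cR^\circ\times_{\Mb_6}\cY$. Fix one. The generic point of $U$ lifts uniquely to this fiber product by Theorem \ref{thm:delpezzo}. There $P$ is \'etale, so $\mu$ carries the conormal line of $N$ isomorphically to that of $\Gamma$. Hence
\[
\sigma:=(h\circ\mu)^{\otimes m}
\]
is a nonzero section of $\cL^m$ over $\CC(U)$.

Let $v'$ be a relevant valuation of $\CC(U)$. By Lemmas \ref{lem:pairs} and \ref{lem:centers}, after a finite extension its valuation ring $R$ maps to the fiber product, and Lemma \ref{lem:hessian} applies to it. A product of two anti-invariant differentials is a regular section of $\omega_C^2$. So $\mu$ maps $\Sym^2\EE_R$ into
\[
H^0(C_R,\omega^2)=\Omega^1_\cY(\log\delta_0)_R .
\]
Therefore $h\circ\mu$ maps $\cN_R$ into $M_R$, which says that $v'(\sigma)\ge0$.

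Let $d=[\CC(U):\CC(N)]$, and let $u=\Nm(\sigma/s^m)\in\CC(N)^*$. Summing over the extensions of a relevant valuation $v$ of $\CC(N)$ gives
\begin{equation}\label{eqn:norm}
v(u)\ge-md\cdot v(s).
\end{equation}
By Corollary \ref{cor:s}, the pullback of $u$ has no pole along any prime divisor of $\PP$. So $u$ is a nonzero constant, and \eqref{eqn:norm} becomes $v(s)\ge0$.
\end{proof}

\section{The cusp form of weight 116 and the moving cone}

\begin{theorem}\label{thm:form}
Up to a scalar, there is exactly one Siegel cusp form $\Psi$ of degree five, weight $116$ and order $15$. It does not vanish on $N$, and its pullback to $\PP$ is the fifteenth power of the equation of $\Delta$.
\end{theorem}

\begin{proof}
Let $X$ be the perfect cone compactification with full level three structure. It is a normal projective variety with toric singularities, which are rational. The line bundle $\lambda$ is nef and big on $X$. Kawamata--Viehweg vanishing on a resolution gives
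\[
H^1(X,\omega_X\otimes\lambda^2)=0 .
\]
Let $Z\subseteq X$ be the closure of the preimage of $N$, with its reduced structure. Applying $\mathcal Hom(-,\omega_X)$ to the ideal sequence of $Z$ gives
\[
0\to\omega_X\to\omega_X(Z)\to\omega_Z\to0 .
\]
Hence the residue map
\begin{equation}\label{eqn:residue}
H^0(X,\omega_X(Z)\otimes\lambda^2)\longrightarrow H^0(Z,\omega_Z\otimes\lambda^2)
\end{equation}
is surjective.

By Lemma \ref{lem:ranktwo}, no divisor of $Z$ lies over $\beta$. So every prime divisor of the normalization $\widetilde Z$ defines a relevant valuation. By Theorem \ref{thm:nopoles} and Lemma \ref{lem:regular}, the form $s$ is regular in codimension one on $\widetilde Z$. The canonical sheaf of $\widetilde Z$ is reflexive, and its direct image is contained in $\omega_Z$. Thus $s$ is a nonzero element of the target of \eqref{eqn:residue}. It is invariant under ${\rm Sp}_{10}(\ZZ/3)$ because it is defined over $\CC(N)$.

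Choose a lift and average it over this group. On the Siegel upper half space the result is
\[
\frac{\Psi}{I}\bigwedge_{i\le j}d\tau_{ij}
\]
times the standard frame of $\lambda^2$, with $\Psi$ holomorphic. Invariance says that $\Psi$ is a modular form of weight $108+6+2=116$. The residue is nonzero, so $\Psi$ does not vanish on $N$. The form $\bigwedge d\tau_{ij}$ has a pole along the boundary, and the lift does not. So $\Psi$ has order greater than $14$. By Corollary \ref{cor:lower}, its order is exactly $15$.

The pullback of $\Psi$ to $\PP$ is a nonzero section of $\lambda^{116}=\OO(870)$ which vanishes to order $15$ along $\Delta$. Since $870=15\cdot58$, it has no other zeros.

The same argument shows that any other form of this weight and order pulls back to a constant multiple of the same section. It therefore differs from a multiple of $\Psi$ by $I$ times a cusp form of degree five and weight eight. There are no such cusp forms \cite{CT}.
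\end{proof}

Only the uniqueness statement uses \cite{CT}, and it is not needed below.

\begin{theorem}\label{thm:main}
The moving slope of $\cA_5$ is $116/15$, and the class $116\lambda-15\delta$ is moving.
\end{theorem}

\begin{proof}
If $k\lambda-b\delta$ is moving, some multiple has a section which does not vanish on $N$. Corollary \ref{cor:lower} gives $k/b\ge116/15$.

Conversely, we have
\[
14m\,(116\lambda-15\delta)=15m\,(108\lambda-14\delta)+4m\lambda .
\]
The sections of this class include $\Psi^{14m}$, and also $I^{15m}G$ for every form $G$ of weight $4m$. For $m$ sufficiently divisible, the forms $G$ have no common zero on the Satake compactification. So the only possible fixed component is the closure of $N$, and $\Psi$ does not vanish on it.
\end{proof}

\appendix

\section{Theta divisors near the stratum of torus rank two}

\begin{lemma}\label{lem:ranktwo}
The closure of $N$ in $\Ab_5$ does not contain $\beta$.
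\end{lemma}

\begin{proof}
Write a period matrix as
\[
\begin{pmatrix}\tau'&z_1&z_2\\ z_1^t&\tau_1&\tau_{12}\\ z_2^t&\tau_{12}&\tau_2\end{pmatrix},
\qquad q_j=e^{2\pi i\tau_j},\qquad t=e^{2\pi i\tau_{12}},
\]
where $\tau'$ has size three. Then $(\tau',z_1,z_2,t,q_1,q_2)$ are local coordinates at a general point of $\beta$, and $\beta$ is given by $q_1=q_2=0$. Let $\theta$ be the theta function of $\tau'$ and $\Theta$ its divisor. At $(x,u_1,u_2)\in\CC^3\times\CC^2$, put $w_j=e^{2\pi i(u_j+\tau_j/2)}$. The theta function of the fivefold is
\[
\sum_{n\in\ZZ^2}\theta(x+n_1z_1+n_2z_2)\,t^{n_1n_2}\prod_{j=1}^2q_j^{n_j(n_j-1)/2}w_j^{n_j}.
\]

Suppose that a sequence of fivefolds with singular theta divisors converges to a general point of $\beta$. Choose a singular point on each. Translating by periods, we may assume that $x$, $q_j^{1/2}w_j$ and $q_j^{1/2}/w_j$ are bounded. Pass to a subsequence on which $x$ converges and each $w_j$ converges in $\PP^1$. If $w_j\to\infty$, translate once more, replacing $w_j$ by $q_jw_j$. Now each $w_j$ converges in $\CC$ and $q_j/w_j\to0$.

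Only the terms with $n\in\{0,1\}^2$ survive in the limit. They give
\[
f=\theta(x)+w_1\theta(x+z_1)+w_2\theta(x+z_2)+t\,w_1w_2\,\theta(x+z_1+z_2),
\]
and at the limit point $f$, $d_xf$ and both $w_j\partial f/\partial w_j$ vanish.

If $w_1=w_2=0$, then $\Theta$ is singular, which is false for general $\tau'$. If exactly one $w_j$ is nonzero, then $\Theta$ and $\Theta-z_j$ are not transverse, which is false for general $z_j$.

Finally let $w_1w_2\ne0$. Then $f=0$ is singular at our point. As $t$ varies, these hypersurfaces form a pencil on a fixed semiabelian variety. Since $t$ is general, Bertini's theorem puts the point in the base locus, so $\theta(x+z_1+z_2)=0$. The equations $\partial f/\partial w_j=0$ and $f=0$ then force the other three theta values to vanish. So $x$ and $x+z_2$ both lie on the curve $\Theta\cap(\Theta-z_1)$. Differences of points on this curve fill at most a surface, which does not contain a general $z_2$.
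\end{proof}

\end{document}
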